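# Prescribing the dispersion relation of a reaction-cross-diffusion system

Claude

*Autonomous unpublished manuscript*

**Abstract.** For arbitrary fixed linearized kinetics with $n$ components, we determine all dispersion relations that can be produced by a diffusion matrix with distinct positive eigenvalues. It follows that every non-scalar stable Jacobian admits a purely stationary instability, and for $n\ge3$ a purely oscillatory one, on exactly a prescribed band of wavenumbers. The same holds when a non-scalar diffusion matrix is fixed instead, even one with complex eigenvalues or Jordan blocks. The largest possible number of separate unstable bands is shown to be $\lfloor n^2/4\rfloor$. Finally, necessary and sufficient conditions are given for a symmetric positive definite diffusion matrix to produce each kind of instability.

**Keywords:** Cross-diffusion; Dispersion relation; Turing instability; Wave instability; Determinantal representation

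## 1 Introduction

Turing [1] showed that diffusion can destabilize an equilibrium of stable kinetics. With three or more components the instability may be stationary or oscillatory. For diagonal diffusion, both types have been linked to unstable subsystems of the kinetics [2–4].

Villar-Sepúlveda, Champneys and Krause [5] carried this approach over to cross-diffusion. Their first theorem states that every non-scalar stable Jacobian has a Turing instability for some diffusion matrix. It also gives a wave instability under a condition on the Jordan form, in effect that the minimal polynomial has degree at least three. Their second theorem constructs kinetics for a given non-scalar diffusion matrix that is diagonalizable with positive eigenvalues. They leave open the design of symmetric diffusion matrices, which thermodynamics favours, and the case of diffusion matrices with complex eigenvalues.

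Those theorems supply an unstable mode of the required type, but do not exclude competing instabilities at other wavenumbers. Here we design the whole dispersion relation. This removes the extra hypotheses from both theorems, controls every wavenumber, and shows how many unstable bands are possible. A separate argument settles the symmetric case.

### 1.1 Statement of the main results

Linearizing $\partial_t\mathbf u=\mathbf f(\mathbf u)+\partial_x(\mathbf D(\mathbf u)\partial_x\mathbf u)$ at a homogeneous steady state gives
$$\partial_t\mathbf v=J\mathbf v+D\,\partial_{xx}\mathbf v, \tag{1}$$
with real $n\times n$ matrices $J,D$ and $n\ge2$. The growth rates $\lambda$ at wavenumber $k$ are the roots of the *dispersion polynomial*
$$p(\lambda,\mu)=\det(\lambda I-J+\mu D),\qquad \mu=k^2 .$$
A matrix is *stable* if its eigenvalues have negative real parts, and $D$ is *admissible* if $-D$ is stable. As in [5], a *Turing instability* is a positive real growth rate at some $\mu>0$. A *wave instability* is a non-real growth rate with positive real part.

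Let $f_1,\dots,f_r$ be the non-constant invariant factors of $J$, with $f_r\mid\dots\mid f_1$ and degrees $n_1\ge\dots\ge n_r$. The matrix is *cyclic* if $r=1$, as happens when its eigenvalues are distinct. Put $F_j=f_{j+1}\cdots f_r$, so that $F_0$ is the characteristic polynomial and $F_j=1$ for $j\ge r$. Let $\mathcal P(J)$ be the set of real polynomials $\sum_j\mu^jp_j(\lambda)$ of total degree $n$ such that
$$p_0=F_0,\qquad F_j\mid p_j\quad(j\ge1).$$
For cyclic $J$ the divisibility conditions are empty.

**Theorem 1.** *Let $J$ be any real matrix and let $\sigma_1,\dots,\sigma_n$ be distinct real numbers. A polynomial $p$ is the dispersion polynomial of (1) for some real $D$ with eigenvalues $\sigma_i$ if and only if $p\in\mathcal P(J)$ and the homogeneous part of $p$ of degree $n$ is $\prod_i(\lambda+\sigma_i\mu)$.*

Let $0<k_1\le k_2$. We say that (1) has the *pure Turing band* $[k_1,k_2]$ if:

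- $J-k^2D$ is stable for all $k\ge0$ outside $[k_1,k_2]$;
- for $k\in[k_1,k_2]$, exactly one eigenvalue has non-negative real part, and this real part is positive precisely when $k_1<k<k_2$.

A *pure wave band* is defined in the same way, with one non-real conjugate pair in place of one eigenvalue. The case $k_1=k_2$ is the onset of instability.

**Theorem 2.** *Let $0<k_1\le k_2$.*

*(a) For every non-scalar stable $J$, some $D$ gives the pure Turing band $[k_1,k_2]$. If $n\ge3$, some $D$ gives the pure wave band $[k_1,k_2]$. Up to a common positive factor, the eigenvalues of $D$ can be any $n$ distinct positive numbers.*

*(b) For every non-scalar admissible $D$, some stable $J$ gives the pure Turing band $[k_1,k_2]$. If $n\ge3$, some stable $J$ gives the pure wave band $[k_1,k_2]$.*

These hypotheses are necessary. If $J$ or $D$ is scalar, then $J-\mu D$ is stable for all $\mu\ge0$. If $n=2$, its negative trace excludes waves.

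More generally, a *band* is a connected component of the set of $\mu>0$ at which some growth rate has positive real part.

**Theorem 3.** *If $J$ is stable and $D$ is admissible, then (1) has at most $\lfloor n^2/4\rfloor$ bands. If it has no Turing instability, it has at most $\lfloor(n-1)^2/4\rfloor$ bands. For every cyclic stable $J$, each bound is attained by some $D$ with distinct positive eigenvalues. For every cyclic admissible $D$, each is attained by some stable $J$.*

In particular, both bounds are attained by classical reaction-diffusion systems with any given distinct diffusion coefficients.

For the last result, let $h_1\ge h_2\ge\cdots$ be the eigenvalues of $H=(J+J^T)/2$, and put $K=(J-J^T)/2$. For a plane $V\subset\mathbb R^n$ with orthonormal basis $X=(x\ \ y)$, let $a_V\ge b_V$ be the eigenvalues of $X^THX$ and let $\kappa_V=|x^TKy|$. Define
$$\gamma(J)=\max_V\ \min\Big\{\frac{a_V+b_V}{2},\ b_V+\kappa_V\Big\}.$$

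**Theorem 4.** *Let $J$ be stable. Some symmetric positive definite $D$ gives a Turing instability if and only if $h_1>0$. Some such $D$ gives a wave instability if and only if $\gamma(J)>0$. For the latter, $h_1+h_2>0$ is necessary, and $h_1>0$ together with $h_2\ge0$ is sufficient.*

The proofs draw on several earlier ideas. Determinantal representations of plane curves go back to Dixon [6], and when $J$ has distinct eigenvalues Theorem 1 is essentially a real form of that classical result. Our degree-by-degree elimination in a Hessenberg matrix follows Plestenjak [7]. The new step is to keep an arbitrary $J$ fixed throughout. Divisibility conditions like ours also occur in the theory of parabolic Higgs bundles [8].

Hershkowitz and Schneider [9] showed that a complex matrix pencil changes inertia at most $n^2$ times under mild conditions. For real pencils, guardian maps [10] give at most $n(n+1)/2$ changes of stability. Extremal examples for scalar polynomials depending linearly on parameters appear in [11]. We know of no earlier sharp count for (1). The necessity of $h_1>0$ in Theorem 4 is the reactivity condition of Neubert, Caswell and Murray [12], which can fail for non-symmetric transport [13].

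### 1.2 Outline

Sections 2–5 prove the four theorems in turn. Section 6 gives examples that can be checked by hand, and Section 7 discusses limitations.

## 2 Proof of Theorem 1

**Lemma 1.** *For every real $D$, the dispersion polynomial lies in $\mathcal P(J)$, and its part of degree $n$ is $\det(\lambda I+\mu D)$.*

*Proof.* The coefficient of $\mu^j$ is a linear combination of the minors of $\lambda I-J$ of order $n-j$. Their greatest common divisor is $F_j$. The remaining claims are immediate. ∎

For the converse we may conjugate $J$ and $D$ together. So let $J$ be block diagonal, with blocks the companion matrices of $f_1,\dots,f_r$ in that order, each having ones on its superdiagonal.

Call $i\in\{1,\dots,n-1\}$ a *link* if $i$ and $i+1$ lie in the same block, and a *break* otherwise. For an integer interval $\mathcal I=[a,b]$, let $w(\mathcal I)$ and $c(\mathcal I)$ count the links and breaks among $a,\dots,b-1$. Thus $|\mathcal I|=w(\mathcal I)+c(\mathcal I)+1$.

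We look for $D$ of the following form:

- $D_{ii}=\sigma_i$, and $D_{i,i+1}=-1$ at each break $i$;
- $D_{ba}$ is free when $a<b$ and $w([a,b])\ge1$;
- all other entries vanish.

Write $M=\lambda I-J+\mu D$ and
$$\phi_{\mathcal I}=\mu^{c(\mathcal I)+1}\prod_{i\notin\mathcal I}(\lambda+\sigma_i\mu),$$
which is homogeneous of degree $n-w(\mathcal I)$.

**Lemma 2.** *The part of $\det M$ of degree $n$ is $\prod_i(\lambda+\sigma_i\mu)$. Fix $w\ge1$, and add $\delta_{\mathcal I}$ to $D_{ba}$ for each $\mathcal I=[a,b]$ with $w$ links. Then $\det M$ changes by $\sum\delta_{\mathcal I}\phi_{\mathcal I}$ plus terms of degree less than $n-w$.*

*Proof.* The matrix $M$ is lower Hessenberg, with superdiagonal entries $-1$ at links and $-\mu$ at breaks. Hence
$$\det M=\sum\ \prod_{\mathcal I=[a,b]}\mu^{c(\mathcal I)}M_{ba},$$
where the sum is over partitions of $\{1,\dots,n\}$ into intervals. The factor belonging to $\mathcal I$ has degree at most $|\mathcal I|-w(\mathcal I)$. It vanishes if $a<b$ and $w(\mathcal I)=0$, because then $J_{ba}=D_{ba}=0$.

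So in any non-zero term, each interval that is not a singleton lowers the degree bound by $w(\mathcal I)\ge1$. Only the partition into singletons reaches degree $n$. A term containing an altered entry reaches degree $n-w$ only if all its other intervals are singletons. ∎

Put $N_j=\sum_{i\le\min(j,r)}(n_i-1)$.

**Lemma 3.** *Let $1\le w\le N_r$, and let $s$ be least with $N_s\ge w$. The forms $\phi_{\mathcal I}$ with $w(\mathcal I)=w$ span the space $\mathcal V$ of forms of degree $n-w$ that are divisible by $\mu^s$.*

*Proof.* An interval with $c$ breaks meets $c+1$ blocks. The block sizes are non-increasing, so it has at most $N_{c+1}$ links. Therefore $w(\mathcal I)=w$ forces $c(\mathcal I)+1\ge s$, and $\phi_{\mathcal I}\in\mathcal V$.

Since $N_{s-1}<w\le N_s$, the index $w+s$ lies in block $s$, so $[1,w+s]$ has exactly $w$ links. For each $b=w+s,\dots,n$ we can therefore choose an interval $\mathcal I_b$ ending at $b$ with exactly $w$ links. At $(\lambda,\mu)=(-\sigma_b,1)$, the form $\phi_{\mathcal I_b}$ is non-zero, while $\phi_{\mathcal I_{b'}}$ vanishes for all $b'<b$. These forms are thus independent, and their number is $n-w-s+1=\dim\mathcal V$. ∎

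*Proof of Theorem 1.* Lemma 1 gives necessity. For sufficiency, set the free entries to zero and let $e=p-\det M$. By Lemma 2, $\deg e\le n-1$.

Suppose that $e\ne0$ has degree $n-w$, and write $e=\sum\mu^je_j(\lambda)$. Both $p$ and $\det M$ lie in $\mathcal P(J)$, so $e_0=0$ and $F_j\mid e_j$. If $\mu^j\lambda^{n-w-j}$ occurs in $e$, then
$$n-w-j=\deg e_j\ge\deg F_j,$$
which implies $w\le N_j$. Hence $w\le N_r$, and the leading form of $e$ lies in $\mathcal V$. By Lemmas 2 and 3, changing the free entries removes this form and lowers $\deg e$. After at most $n-r$ such steps, $e=0$. By Lemma 1, the resulting $D$ has eigenvalues $\sigma_i$. ∎

Each step of this construction solves one triangular linear system.

## 3 Proof of Theorem 2

We first treat systems with two, three or four components. Multiplying $D$ by a positive constant rescales $\mu$, so assume $k_1k_2=1$ and put
$$\psi(\mu)=(\mu-k_1^2)(\mu-k_2^2)=\mu^2-\beta\mu+1.$$
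The $\sigma_i$ are given distinct positive numbers, which we may scale by a common factor. Write
$$F_0=\lambda^n+A_1\lambda^{n-1}+\dots+A_n,\qquad \prod_i(\lambda+\sigma_i)=\lambda^n+T_1\lambda^{n-1}+\dots+T_n,$$
and put $\tau=A_1+T_1\mu$.

### 3.1 Turing instabilities

**Lemma 4.** *The Turing part of Theorem 2(a) holds for $n=2$.*

*Proof.* Here $J$ is cyclic. Scale the $\sigma_i$ so that $T_2=A_2$. By Theorem 1,
$$p=\lambda^2+\tau\lambda+A_2\psi(\mu)$$
is a dispersion polynomial. Its roots have negative real parts when $\psi>0$. Otherwise one root is negative, and the other is zero if $\psi=0$ and positive if $\psi<0$. ∎

### 3.2 Wave instabilities

**Lemma 5.** *The wave part of Theorem 2(a) holds for $n=3$, and for $n=4$ when $J$ has no real eigenvalue.*

*Proof.* **Three components.** Take
$$p=(\lambda^2+W)(\lambda+\tau)-\psi R,\qquad W=A_2+u\mu+T_2\mu^2,\qquad R=R_0+R_1\mu,$$
with $R_0=A_1A_2-A_3$ and $R_1=T_1T_2-T_3$. Both are positive by the Routh–Hurwitz criterion. Then $p_0=F_0$, and $p$ has the required leading form.

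If $J$ is not cyclic, then $r=2$ and $F_1=\lambda+\rho$ for an eigenvalue $-\rho$. If $J$ is cyclic, let $-\rho$ be any real eigenvalue. In both cases $0<\rho<A_1$, and $p\in\mathcal P(J)$ once $p_1(-\rho)=0$. This holds for
$$u=\frac{R_1-\beta R_0-T_1(\rho^2+A_2)}{A_1-\rho}.$$
With this choice,
$$p(0,\mu)=A_3+\rho(u-\rho T_1)\mu+(T_1u+A_1T_2+\beta R_1-R_0)\mu^2+T_3\mu^3 .$$
Scale the $\sigma_i$ by a large factor. Then $R_1$ and $u$ grow cubically and $T_1$ grows linearly. So $W$ and $p(0,\mu)$ have positive coefficients.

**Four components.** Take
$$p=(\lambda^2+W)(\lambda^2+\tau\lambda+U)-\psi R,$$
where $W=W_0+W_1\mu+W_2\mu^2$, and likewise for $U$ and $R$. Set
$$\begin{aligned}W_0&=A_3/A_1,& U_0&=A_2-W_0,& R_0&=W_0U_0-A_4,\\ W_2&=T_3/T_1,& U_2&=T_2-W_2,& R_2&=W_2U_2-T_4.\end{aligned}$$
These six numbers are positive by the Routh–Hurwitz criterion. They give $p_0=F_0$ and the required leading form.

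If $J$ is not cyclic, then $f_1=f_2=\lambda^2+\alpha\lambda+d$ with $\alpha,d>0$. In that case $W_0=d$, $U_0=\alpha^2+d$, $R_0=\alpha^2d$, and
$$p_1\equiv\alpha(W_1+\alpha T_1-U_1)\lambda+\alpha^2W_1+\alpha dT_1+\beta\alpha^2d-R_1\pmod{f_2}.$$
If $J$ is cyclic, put $\alpha=d=0$. In both cases we obtain $p\in\mathcal P(J)$ by choosing
$$U_1=W_1+\alpha T_1,\qquad R_1=\alpha^2W_1+\alpha dT_1+\beta\alpha^2d.$$
Note that $A_2>\alpha^2$. Scale the $\sigma_i$ so that also $T_2>\alpha^2$, and then let $W_1\to\infty$. The coefficients of $p(0,\mu)=WU-\psi R$ are, in order,
$$A_4,\quad (A_2-\alpha^2)W_1+O(1),\quad W_1^2+O(W_1),\quad (T_2-\alpha^2)W_1+O(1),\quad T_4 .$$
All are positive for large $W_1$.

**Location of the roots.** In each case Theorem 1 realizes $p$. For $\mu\ge0$ we have $R>0$, and $p(\cdot,\mu)$ has positive coefficients. The remaining Routh–Hurwitz condition is $\psi R>0$ for the cubic and $\tau^2\psi R>0$ for the quartic. Hence $J-\mu D$ is stable exactly when $\psi>0$.

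When $\psi=0$, the roots are $\pm i\sqrt W$ together with roots in the open left half-plane.

When $\psi<0$, no root lies on the imaginary axis. Indeed, $\operatorname{Im}p(i\omega,\mu)$ vanishes only for $\omega=0$ and $\omega^2=W$, and $p\neq0$ at those points. So some root has positive real part, and every such root is non-real because the coefficients are positive. The roots sum to $-\tau<0$ and $n\le4$, so there is exactly one such pair. ∎

*Proof of Theorem 2.* (a) The matrix $J$ is non-scalar on some invariant plane. Use a non-real pair of eigenvalues if there is one. Otherwise use two distinct real eigenvalues or a Jordan chain of length two.

For waves, consider the map induced on the quotient by this plane. If it has a real eigenvalue, the plane extends to an invariant subspace of dimension three. If not, the plane itself belongs to a non-real pair, and it extends to an invariant subspace of dimension four with no real eigenvalue.

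Thus $J$ is similar to a block triangular matrix with diagonal blocks $J_0,J_1$, where Lemma 4 or 5 supplies a matrix $D_0$ for $J_0$. By Lyapunov's theorem, we can choose the basis so that $J_1+J_1^T$ is negative definite. Let $D_1$ be diagonal, with entries the unused $\sigma_i$ scaled by the same factor as the others. Then $J_1-\mu D_1$ is stable for all $\mu\ge0$, and $D=\operatorname{diag}(D_0,D_1)$ has the required properties.

(b) For $\mu>0$,
$$J-\mu D=\mu\big[(-D)-\mu^{-1}(-J)\big]. \tag{2}$$
Apply (a) to the Jacobian $-D$ and the band $[1/k_2,1/k_1]$. Take $J$ to be the negative of the resulting diffusion matrix. ∎

## 4 Proof of Theorem 3

A real polynomial is *stable* if its leading coefficient is positive and its roots lie in the open left half-plane. It is *marginal* if it equals $\lambda$ times a stable polynomial.

### 4.1 The upper bounds

We use the following part of the Liénard–Chipart criterion [14]. Let $E(\lambda^2)+\lambda G(\lambda^2)$ have degree $n$, put $\nu=\lfloor n/2\rfloor$, and define a symmetric matrix $B$ by
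$$\frac{E(x)G(y)-E(y)G(x)}{x-y}=\sum_{i,j=0}^{\nu-1}B_{ij}x^iy^j .$$
If the polynomial is stable, then $B$ is positive definite.

**Lemma 6.** *Let $J$ be stable and $D$ admissible. Then $J-\mu D$ is singular for at most $2\lfloor n/2\rfloor$ values $\mu>0$. It has a non-zero imaginary eigenvalue for at most $2\lfloor(n-1)^2/4\rfloor$ values $\mu>0$.*

*Proof.* The polynomial $p(0,\mu)$ has degree $n$ and is positive at $\mu=0$ and for large $\mu$. Its number of positive zeros, with multiplicity, is therefore even. This proves the first claim.

Let $B(\mu)$ be the matrix associated with $p(\cdot,\mu)$. The entry $B_{ij}$ is a combination of products of coefficients $E_kG_l$ with $k+l=i+j+1$. These coefficients have degrees at most $n-2k$ and $n-2l-1$ in $\mu$. Hence $\deg B_{ij}\le2n-3-2i-2j$, and
$$\deg\det B\le\nu(2n-2\nu-1)=n(n-1)/2 .$$
A root $i\omega\ne0$ of $p$ gives a common root $y=-\omega^2$ of $E$ and $G$. Then $B$ annihilates $(1,y,\dots,y^{\nu-1})^T$, so $\det B=0$.

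Now $B(0)$ is positive definite. For large negative $\mu$, the polynomial $(-1)^np(-\lambda,\mu)$ is stable. Its associated matrix is $-B(\mu)$, so $B(\mu)$ is negative definite. Each of the $\nu$ ordered eigenvalues of $B$ therefore vanishes at some $\mu<0$. A determinant vanishes to order at least the nullity, so $\det B$ has at least $\nu$ negative zeros with multiplicity. This leaves at most $n(n-1)/2-\nu=2\lfloor(n-1)^2/4\rfloor$ positive zeros. ∎

### 4.2 Constructing many bands

The next lemma produces a weakly damped pair of roots whose damping changes sign repeatedly.

**Lemma 7.** *Let $g$ have degree $m\ge1$ and be either stable, or marginal with $m$ odd. Put $N=\lfloor(m-1)/2\rfloor$. There are a stable $q$ of degree $m-1$ and numbers $0<t_0<\dots<t_{2N}$ such that $g+t_jq$ is stable for even $j$ and has a root with positive real part for odd $j$. If $m$ is even, $q$ can instead be chosen marginal.*

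*Proof.* For $m=1$ take $q=1$. For $m=2$ take $q=\lambda+1$ or $q=\lambda$. Now let $m\ge3$.

For real $q$ of degree less than $m$, define $R$ by
$$\operatorname{Im}\big(q(i\omega)g(-i\omega)\big)=-\omega R(\omega^2). \tag{3}$$
Then $\deg R<m$. The coefficient of $y^{m-1}$ in $R(y)$ is that of $\lambda^{m-1}$ in $q$ times the leading coefficient of $g$.

If $R=0$, then $q/g$ is even. By symmetry its only possible pole is a simple one at $0$, which an even function cannot have. Since $q/g$ vanishes at infinity, $q=0$. So $q\mapsto R$ is a linear bijection, and we write $Q[R]$ for its inverse.

**Step 1: a base polynomial.** Let $R_*$ be $1$, or $y+c$ if $m$ is even, and put $q_*=Q[R_*]$. Since $\deg R_*<m-1$, we have $\deg q_*\le m-2$.

Suppose that $q_*$ has $\ell$ roots in the open left half-plane and $\ell'$ in the open right half-plane, and that $g$ has $m'$ in the open left half-plane. Ignoring jumps at imaginary roots, the argument of $(q_*/g)(i\omega)$ changes over $0<\omega<\infty$ by
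$$\Theta=\tfrac\pi2(\ell-\ell'-m').$$

Assume first that $R_*>0$ for $y>0$. By (3), the curve $(q_*/g)(i\omega)$ lies in the open lower half-plane.

- If $g$ is stable, $\Theta\ge-\pi$ forces $\ell=m-2$. Then $\Theta=-\pi$, so the argument starts at $0$ and $q_*(0)>0$.
- If $g$ is marginal, then $R_*=1$, and (3) gives $q_*(0)g'(0)=1$. The argument starts at $-\pi/2$, so $\Theta\ge-\pi/2$. Again $\ell=m-2$.

Thus $q_*$ is stable of degree $m-2$. In particular, $Q[1](0)>0$.

For even $m$, consider also $c=c_*=-Q[y](0)/Q[1](0)$, which makes $q_*(0)=0$. The previous case shows that $c_*<0$, and (3) gives $q_*'(0)g(0)=-c_*>0$. The argument starts at $\pi/2$. The curve lies in the upper half-plane for $\omega^2<-c_*$ and in the lower half-plane for $\omega^2>-c_*$. Hence $\Theta\ge-3\pi/2$ and $\ell\ge m-3$. So this $q_*$ is marginal of degree $m-2$.

**Step 2: the choice of $q$.** For large $Y$ put
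$$S(y)=\prod_{k=1}^{2N}\Big(1-\frac{y}{kY}\Big).$$
Let $q=Q[R]$, where $R=S$ for odd $m$ and $R=(y+c)S$ for even $m$. For a stable $q$, take $c=1$. For a marginal $q$, take $c=-Q[yS](0)/Q[S](0)$, which tends to $c_*$ and makes $q(0)=0$.

As $Y\to\infty$, the polynomial $q$ tends to the corresponding $q_*$. It has degree $m-1$, with a positive leading coefficient that is $O(Y^{-2})$. So $m-2$ of its roots tend to those of $q_*$, and the last tends to $-\infty$. Hence $q$ is stable or marginal as required.

**Step 3: the values $t_j$.** The bound on the leading coefficient gives
$$\Phi(z):=-\frac{g(\sqrt Yz)}{Y\,q(\sqrt Yz)}\longrightarrow-Cz^2$$
locally uniformly for $z\ne0$. Here $C>0$ is the ratio of the leading coefficients of $g$ and $q_*$.

Put $\theta_j=\sqrt{j+1/2}$. On $[-1,1]$, the function $x\mapsto\operatorname{Im}\Phi(x+i\theta_j)$ converges with its derivative to $-2C\theta_jx$. For large $Y$ it is strictly decreasing, with a unique zero $x_j\to0$. By (3),
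$$\operatorname{sign}x_j=\operatorname{sign}\operatorname{Im}\Phi(i\theta_j)=-\operatorname{sign}R(\theta_j^2Y)=(-1)^{j+1}.$$
The real numbers $t_j=Y\Phi(x_j+i\theta_j)\sim C\theta_j^2Y$ are positive and increasing, and $g+t_jq$ has the roots $\sqrt Y(x_j\pm i\theta_j)$.

Since $q+g/t_j\to q_*$, the other $m-2$ roots tend to those of $q_*$. They therefore lie in the left half-plane, except possibly for one real root near $0$ when $q$ is marginal. That root is negative because $(g+t_jq)(0)=g(0)>0$. ∎

We now place $n$ such families at widely separated scales of $\mu$. This Newton polygon device is in the spirit of Viro's patchworking [15].

*Proof of Theorem 3.* **Upper bounds.** Choose one point in each of $N$ bands. Take $\eta>0$ so small that $J-\eta I-\mu D$ is still unstable at these points. This matrix is stable at $\mu=0$, somewhere between consecutive chosen points, and for large $\mu$. It therefore has an eigenvalue on the imaginary axis for at least $2N$ values $\mu>0$. Lemma 6 gives
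$$N\le\lfloor n/2\rfloor+\lfloor(n-1)^2/4\rfloor=\lfloor n^2/4\rfloor .$$
Without a Turing instability, the shifted matrix is non-singular for all $\mu>0$, so the first summand is absent.

**Wave bands.** Let $J$ be cyclic and stable. Starting from $g_0=F_0$, apply Lemma 7 repeatedly to obtain stable $g_1,\dots,g_n$ with $\deg g_l=n-l$. Let $c_l>0$ be the leading coefficient of $g_l$. For small $\varepsilon>0$ put
$$p=\sum_{l=0}^n\varepsilon^{l(l-1)/2}\mu^lg_l(\lambda). \tag{4}$$

At $\mu=1$, the leading form is $\sum_l\varepsilon^{l(l-1)/2}c_l\lambda^{n-l}$. Substitute $\lambda=\varepsilon^sz$ with $0\le s<n$. The terms $l=s,s+1$ dominate, giving a single root near $z=-c_{s+1}/c_s$, which must be real. The leading form thus has $n$ distinct negative roots. By Theorem 1, $p$ is realized by a matrix $D$ with distinct positive eigenvalues.

Next fix $0\le j<n$ and $t>0$. Then
$$\varepsilon^{j(j+1)/2}t^{-j}p(\lambda,t\varepsilon^{-j})=\sum_l\varepsilon^{(l-j)(l-j-1)/2}t^{l-j}g_l(\lambda)\longrightarrow g_j+tg_{j+1}.$$
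So $n-j$ growth rates tend to the roots of $g_j+tg_{j+1}$. To find the other $j$, substitute $\lambda=\varepsilon^{-s}z$ with $1\le s\le j$. The terms $l=j-s,\,j-s+1$ dominate, giving one root near $z=-tc_{j-s+1}/c_{j-s}<0$ for each $s$.

Let $t$ run through the values that Lemma 7 supplies for $g_j$. For small $\varepsilon$, the points $\mu=t\varepsilon^{-j}$ are alternately stable and unstable, beginning and ending with a stable one. Different $j$ occupy disjoint ranges of $\mu$. The number of bands is therefore at least
$$\sum_{m=1}^n\lfloor(m-1)/2\rfloor=\lfloor(n-1)^2/4\rfloor .$$
All coefficients of $p$ are positive, so there is no Turing instability.

**Adding Turing bands.** Repeat the construction, choosing $g_j$ marginal whenever $j\ge1$ and $n-j$ is odd. There are $\lfloor n/2\rfloor$ such indices. For each, replace $g_j$ in (4) by $g_j-L\sqrt\varepsilon$, where $L$ is a constant. None of the limits above changes. Moreover,
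$$\varepsilon^{j^2/2}p(0,\varepsilon^{1/2-j})=\sqrt\varepsilon\,\big(g_{j-1}(0)+g_{j+1}(0)-L\big)+O(\varepsilon^2).$$
Fix $L$ so that all these brackets are negative. For small $\varepsilon$ there is then a positive growth rate at $\mu=\varepsilon^{1/2-j}$. This point lies between the last stable point of scale $j-1$ and the first of scale $j$. We gain $\lfloor n/2\rfloor$ bands, for a total of $\lfloor n^2/4\rfloor$.

The statement for fixed cyclic $D$ follows from (2). ∎

## 5 Proof of Theorem 4

We absorb $\mu$ into $D$. The following is a form of the standard criterion for positive definite solutions of a linear matrix equation (compare [16]).

**Lemma 8.** *Let the real matrix $X$ have orthonormal columns, and let $\Lambda$ be real. There is a symmetric positive definite $D$ with $(J-D)X=X\Lambda$ if and only if $S=X^TJX-\Lambda$ is symmetric positive definite.*

*Proof.* The equation implies $S=X^TDX$, which proves necessity. Conversely, complete $X$ to an orthogonal matrix $(X\ \ Z)$ and put $C=Z^TJX$. In this basis take
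$$D=\begin{pmatrix}S&C^T\\ C&tI\end{pmatrix}.$$
This solves the equation and is positive definite for large $t$. ∎

*Proof of Theorem 4.* By Lemma 8 with one column, a real $\lambda$ is an eigenvalue of some $J-D$ exactly when $\lambda<x^THx$ for some unit vector $x$. The attainable real growth rates therefore fill $(-\infty,h_1)$. This proves the Turing criterion.

If $K=0$, all growth rates are real and $\gamma(J)\le h_1<0$. So assume $K\ne0$.

A non-real pair of eigenvalues of $J-D$ belongs to an invariant plane $V$. By Lemma 8, the possible restrictions $\Lambda$ to $V$ are exactly the matrices with skew part $X^TKX$ whose symmetric part is strictly less than $X^THX$. Let that symmetric part have eigenvalues $\alpha\pm\delta$, with $\delta\ge0$. These values are attainable exactly when
$$\alpha+\delta<a_V,\qquad\alpha-\delta<b_V .$$
Necessity is Weyl's monotonicity theorem. For sufficiency, use the eigenvectors of $X^THX$.

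The eigenvalues of $\Lambda$ are $\alpha\pm\sqrt{\delta^2-\kappa_V^2}$, which are non-real exactly when $\delta<\kappa_V$. Hence $V$ can carry a non-real pair with real part $\alpha$ if and only if $\kappa_V>0$ and
$$\alpha<\sup_{0\le\delta<\kappa_V}\min\{a_V-\delta,\ b_V+\delta\}=\min\Big\{\frac{a_V+b_V}2,\ b_V+\kappa_V\Big\}.$$
The last expression is continuous in $V$, and planes with $\kappa_V>0$ are dense. The attainable real parts therefore fill $(-\infty,\gamma(J))$. This proves the wave criterion.

Interlacing gives $a_V\le h_1$ and $b_V\le h_2$, so $\gamma(J)\le(h_1+h_2)/2$.

Finally, let $h_1>0$ and $h_2\ge0$, with orthonormal eigenvectors $v_1,v_2$. Then $Kv_1\ne0$, since otherwise $h_1$ would be an eigenvalue of $J$. For a unit vector $y\perp v_1$, the plane spanned by $v_1$ and $y$ has
$$a_V=h_1,\qquad b_V=y^THy,\qquad\kappa_V=|y^TKv_1|.$$
If $v_2^TKv_1\ne0$, take $y=v_2$. Otherwise take $y=\cos\theta\,v_2+\sin\theta\,Kv_1/|Kv_1|$ with $\theta>0$ small. Then $b_V=h_2+O(\theta^2)$ and $\kappa_V=|Kv_1|\sin\theta$. In both cases $\gamma(J)>0$. ∎

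**Remark.** Suppose that $D=LP$, where the Onsager matrix $L$ is free, the free-energy Hessian $P$ is fixed, and both are symmetric positive definite. Then Theorem 4 applies with $P^{1/2}JP^{-1/2}$ in place of $J$.

## 6 Examples

### 6.1 Waves from two decay rates

Take
$$J=\operatorname{diag}(-2,-1,-1),\qquad D=\begin{pmatrix}-1&50&9\\6&7&-53\\0&6&0\end{pmatrix}.$$
Every $2\times2$ principal submatrix of a matrix similar to $J$ has the eigenvalue $-1$. The oscillatory subsystem used in [5] therefore cannot exist. Nevertheless, $D$ has eigenvalues $1,2,3$, and
$$p=\lambda^3+(4+6\mu)\lambda^2+(5+19\mu+11\mu^2)\lambda+2+13\mu+329\mu^2+6\mu^3 .$$
The coefficients are positive, and the Hurwitz determinant is $3(\mu-1)(\mu-2)(20\mu+3)$. This gives the pure wave band $[1,\sqrt2]$.

### 6.2 Two bands with three components

For $J=\operatorname{diag}(-1,-2,-3)$, Theorem 1 realizes
$$p=\lambda^3+6(1+\mu)\lambda^2+11(1+\mu^2)\lambda+6-100\mu+400\mu^2+6\mu^3$$
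by a matrix $D$ with eigenvalues $1,2,3$. There is a Turing instability at $\mu=1/8$, stability at $\mu=1/2$, and a wave instability at $\mu=1$. This attains the bound $\lfloor9/4\rfloor=2$.

### 6.3 An exact threshold for symmetric diffusion

Consider the stable matrices
$$J=\begin{pmatrix}2&0&\kappa\\0&-1&0\\-\kappa&0&-5\end{pmatrix},\qquad\kappa>\sqrt{10}.$$
The second species is uncoupled, so diagonal diffusion gives no waves.

Every plane contains a unit vector $y=(0,c,s)^T$ with $s\ge0$. Hence
$$b_V+\kappa_V\le y^THy+|Ky|=-1-4s^2+\kappa s,$$
which is non-positive if $\kappa\le4$. For the plane spanned by $(1,0,0)^T$ and $y$, equality holds and $a_V+b_V=1-4s^2$. If $\kappa>4$, both quantities are positive for $s$ slightly below $1/2$.

Symmetric cross-diffusion can therefore produce waves exactly when $\kappa>4$. Since $H$ does not depend on $\kappa$, no criterion involving only $H$ can replace $\gamma(J)>0$.

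## 7 Discussion

Theorem 1 reduces the design of a diffusion matrix to the choice of a polynomial. Theorem 2 extends both theorems of [5] to their largest possible range and fixes the unstable wavenumbers exactly. Theorem 2(b) and Theorem 4 answer the questions on complex eigenvalues and symmetric diffusion raised there. Theorem 3 shows that the number of unstable bands can grow quadratically with the number of species, although the number of stationary crossings grows only linearly.

Theorem 1 does not describe the dispersion polynomials of diffusion matrices with repeated or non-real eigenvalues. Theorem 4 decides whether an instability is possible with symmetric diffusion, but not whether it can be made pure. The matrices constructed for Theorems 2 and 3 may be badly scaled and need not obey a prescribed sign pattern. All the results are linear, so the patterns that emerge will also depend on the nonlinear terms.
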